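\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Polynomials with a cycle of Siegel disks or hedgehogs]{Polynomials with a cycle of Siegel disks or hedgehogs carrying all critical points}
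\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a degree $d\ge3$, a period $p\ge1$ and any irrational rotation number. We show that the critically marked polynomials whose critical points all lie on the hedgehogs of a $p$-cycle with this rotation number form finitely many disjoint $(d-2)$-tori, and we count the tori. For Herman rotation numbers this is the locus where all critical points lie on the boundaries of the Siegel disks. For cubic polynomials with a marked periodic point and $p\ge2$, the locus consists of $p(p-1)N/4$ Jordan curves and $pN/2$ Jordan arcs, where $N=\sum_{n\mid p}\mu(p/n)3^{n-1}$. The case of period two and bounded type is due to Fu, Hu and Muzician.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An irrationally indifferent cycle of a polynomial always ties up one critical orbit. In degree at least three the other critical points are free, and the slice of polynomials with a given multiplier splits into regions according to which critical point is tied to the cycle. These regions meet along the locus where all critical points are tied to it at once.

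Zakeri \cite{Zak99} proved that this locus is a Jordan curve for critically marked cubic polynomials with a fixed Siegel disk of bounded type, and Fu and Su \cite{FS26} have shown that it is a quasicircle. In higher degree, still for period one and bounded type, it is a torus by work of Zhang; see \cite{Zha12} and the discussion in \cite[Section 2.1]{BCR26}. Period two and bounded type were treated by Fu, Yang and Zhang \cite{FYZ20} for quadratic rational maps, and by Fu, Hu and Muzician \cite{FHM24} for cubic polynomials, where the locus consists of a Jordan curve and two arcs. For period one and arbitrary irrational rotation numbers, Dudko, Luo and Zhang \cite{DLZ26} define the locus as a limit of the bounded type loci and prove a priori bounds on it. Here we determine its topology in every degree and period, with no arithmetic condition.

Fix $d\ge3$ and $p\ge1$. Let $X$ be the set of tuples $x=(f;z_0;c_1,\dots,c_{d-1})$, where $f$ is a monic centered polynomial with $f'(z)=d\prod_i(z-c_i)$, and $z_0$ has exact period $p$ and multiplier different from $1$. We write
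\[
z_l=f^l(z_0)\quad(l\in\Z/p),\qquad P=f^p,\qquad D=d^p,\qquad \T=\R/\Z,
\]
and $X_\lambda\subset X$ for the slice where the multiplier is $\lambda$.

\begin{defi}
For irrational $\theta\in\R$ and $\lambda=e^{2\pi i\theta}$, let
\begin{align*}
\Gamma_\theta&=\{x\in X_\lambda:\text{ each $c_i$ is on the boundary of a Siegel disk centered at some }z_l\},\\
\cZ_\theta&=\{x\in X_\lambda:\ c_k\in\omega(c_i)\text{ for all }i,k\}.
\end{align*}
\end{defi}

The first set is the one studied in \cite{Zak99,FHM24}. The second also makes sense for Cremer cycles. Recall that $\theta$ is a \emph{Herman number} if every analytic circle diffeomorphism with rotation number $\theta$ is analytically linearizable. All Diophantine numbers are Herman numbers \cite{Yoc02}.

A \emph{pattern} is a map $j:\{1,\dots,d-1\}\to\Z/p$. With $\mu$ the M\"obius function, put
\[
d_l=1+\#j^{-1}(l),\qquad N=\sum_{n\mid p}\mu(p/n)\,d^{\,n-1}.
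\]
In Section \ref{ss:angle} we attach to each $x\in\cZ_\theta$ a \emph{conformal angle} $A(x)\in\T^{d-2}$. When the critical points lie on Jordan boundaries of Siegel disks, it records their relative positions in the linearizing coordinate.

\begin{mainthm}
Let $d\ge3$ and $p\ge1$, and let $\theta$ be any irrational number.
\begin{enumerate}
\item For $x\in\cZ_\theta$ the postcritical closure is $\bigcup_l\partial H_l$, where the $H_l\ni z_l$ are disjoint full continua and $f:H_l\to H_{l+1}$ is a homeomorphism. The sets $H_l$, the pattern given by $c_i\in H_{j(i)}$, and $A(x)$ depend continuously on $(\theta,x)$.
\item For each pattern, the points of $\cZ_\theta$ with that pattern form exactly $N$ disjoint topological tori of dimension $d-2$. On each torus, $A$ is a covering of $\T^{d-2}$ of degree $d_0d_1\cdots d_{p-1}-1$.
\item These tori move continuously with the irrational number $\theta$, and each lies on the boundary of a hyperbolic component.
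\item $\Gamma_\theta\subset\cZ_\theta$. If $\theta$ is a Herman number, then $\Gamma_\theta=\cZ_\theta$ and the $H_l$ are the closed Siegel disks.
\end{enumerate}
\end{mainthm}

\begin{cor}\label{cor:cubic}
Let $d=3$, $p\ge2$ and $\theta$ be irrational. In the space of affine conjugacy classes of pairs $(f,z_0)$, the image of $\cZ_\theta$ is a disjoint union of $p(p-1)N/4$ Jordan curves, where the critical points lie on different sets $H_l$, and $pN/2$ Jordan arcs, where they lie on the same one.

For $p=2$, in the coordinate $\alpha=f'(z_0)$ of \cite{FHM24}, the unique curve separates $0$ from $\infty$. The arc with both critical points on $H_0$ is on the side of $0$, and the other arc is on the side of $\infty$.
\end{cor}

Thus the description of the locus in \cite{FHM24} holds for all Herman numbers, and for all irrational numbers once Siegel disks are replaced by hedgehogs. In period three there are twelve curves and twelve arcs.

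\begin{rmk}
The proof depends on two results from preprints: the pseudo-Siegel bounds of \cite{DLZ26}, in the form stated as Theorem \ref{thm:DLZ}, and Zhang's Theorem \ref{thm:PZ}. Continuity is proved on the locus only, whereas for bounded type the Siegel boundaries move continuously on the whole slice \cite{FHM24}.

The use of a maximum principle to pass from special polynomials to general ones goes back to \cite{Zha12,BCR26}. The exterior circle map of a hedgehog comes from \cite{PM97}, and our estimates for it follow Herman and \'Swi\k{a}tek \cite{Swi98} and Estevez and de Faria \cite{EF18}. For rigidity in the quadratic neutral setting see \cite{DLL26}. The attracting loci of Section \ref{ss:attr} were studied for $d=3$, $p=1$ in \cite{PT09,Che20}.
\end{rmk}

\section{The parameter space $X$ and the linearization disks}

In this section we obtain bounds, independent of the rotation number, for Siegel disks of arbitrary polynomials.

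The set $X$ is a complex manifold of dimension $d-1$. Every irreducible component of the variety $\{f^p(z_0)=z_0\}$ contains a point with $f(z)=z^d$, where $(f^p)'(z_0)$ is $0$ or $D$. So the multiplier is an open map wherever its modulus lies in $(0,1]$.

\subsection{Linearization disks}
Let $\tau$ be a point of the upper half-plane $\HH$ or a real number of bounded type. Put $\lambda=e^{2\pi i\tau}$ and $\nu=e^{2\pi i\tau/p}$. For $x\in X_\lambda$ let $h$ be the germ with $h(0)=z_0$, $h'(0)=1$ and $P(h(w))=h(\lambda w)$. For $\rho\in\C^*$ set
\[
h_l(w)=f^l\bigl(h(\rho\nu^{-l}w)\bigr),\qquad\text{so that}\qquad f(h_l(w))=h_{l+1}(\nu w)\quad(l\in\Z/p).
\]
Let $S_\tau=\{(x,\rho):0<|\rho|\le r(x)\}$ be the set where all $h_l$ extend univalently to $\D$.

\begin{lem}\label{lem:disks}
The function $r$ is continuous. On $S_\tau$ the $h_l$ extend to embeddings of $\overline\D$ that depend continuously on $(x,\rho)$. Moreover $|\rho|=r(x)$ if and only if some $c_i$ lies on some $h_l(\partial\D)$.
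\end{lem}

\begin{proof}
For real $\tau$, the Siegel disks of $P$ are $K(D,\tau)$-quasidisks with a critical point of $P$ on the boundary \cite{Zha11}. The lemma follows by compactness, as in \cite[Section 2.5]{FHM24}.

For $\tau\in\HH$, the map $h_l$ is a branch of $f^{-1}\circ h_{l+1}(\nu\,\cdot)$ with $|\nu|<1$, and a Koenigs function is a left inverse of it. So the $h_l$ are injective and locally equicontinuous on $\overline\D$. They extend beyond $\partial\D$, also for nearby parameters, unless some $h_l(\partial\D)$ contains a critical point.
\end{proof}

Let $\widehat\Gamma_\tau\subset S_\tau$ be the set where \emph{every} $c_i$ lies on $\bigcup_lh_l(\partial\D)$.

\subsection{A maximum principle}
Case (ii) below extends the main theorem of \cite{BCR26}, which concerns the function $|\rho|$.

\begin{lem}\label{lem:max}
Assume that either \textup{(i)} $\tau\in\HH$ and $U\Subset X$ is open, or \textup{(ii)} $\tau$ is of bounded type, $p=1$ and $U=X$. Let $S$ be the part of $S_\tau$ over $\overline U$. Let $\Phi$ be continuous and plurisubharmonic near $S$, and bounded above on $S$. Then $\sup_S\Phi$ equals the supremum of $\Phi$ over the points of $S$ that lie in $\widehat\Gamma_\tau$ or over $\partial U$.
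\end{lem}

\begin{proof}
The sets $S\cap\{|\rho|\ge\epsilon\}$ are compact, and some strictly plurisubharmonic function is bounded on $S$. This is clear in case (i). In case (ii), the functions $\rho/(c_i-z_0)$ are local coordinates, they are bounded by $4$ on $S$, and their product is a constant multiple of $\rho^{d-1}$. Add to $\Phi$ small multiples of such a function and of $\log|\rho|$. It then suffices to show that a strictly plurisubharmonic $\Phi$ has no local maximum on $S_\tau$ at a point $y_0\notin\widehat\Gamma_\tau$.

(i) Let $I$ be the set of $i$ for which $c_i$ is on some $h_l(\partial\D)$ at $y_0$. The Koenigs coordinates $w_i=h_l^{-1}(c_i)$, $i\in I$, extend holomorphically near $y_0$. Since $\#I<d-1$, the analytic set $\{w_i=w_i(y_0),\ i\in I\}$ has positive dimension at $y_0$. Near $y_0$ it lies in $S_\tau$. This is clear if $I=\emptyset$, and otherwise Lemma \ref{lem:disks} gives $r(x)=|\rho w_i|$ for some $i\in I$. So $y_0$ is not a local maximum.

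(ii) Since $r$ is continuous and is the radius of convergence of $h$, the function $u=\log^+(|\rho|/r(x))$ is continuous and plurisubharmonic. The closed sets
\[
E_0=\{|\rho|\le r(x)\},\qquad E_i=\{|\rho|\ge r(x),\ c_i\text{ is on the Siegel boundary}\}\quad(1\le i<d)
\]
cover $X_\lambda\times\C^*$. On $E_i$, $i\ge1$, the averages $\frac1n\sum_{k<n}\lambda^{-k}(f^k(c_i)-z_0)$ converge locally uniformly to $h^{-1}(c_i)$, whose modulus is $r(x)$. So on each of $E_0,\dots,E_{d-1}$ the function $u$ is locally a uniform limit of functions that are pluriharmonic near that set.

We claim that every point in the support of $(dd^cu)^k$ lies in at least $k+1$ of these sets. This holds for $k=0$. Assume it for $T=(dd^cu)^{k-1}$, and take a point lying in at most $k$ of the sets. Near it the support of $T$ is contained in a single $E_i$. Hence $uT$ is a limit of currents $u_nT$ with $u_n$ pluriharmonic near that support, and $dd^c(uT)=0$. This proves the claim.

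Thus $(dd^cu)^{d-1}=0$ on a small ball $B$ around $y_0$. After subtracting a constant and a small multiple of $|y-y_0|^2$, we may assume $\Phi(y_0)=0$ and $\Phi<0$ on $\partial B\cap\{u=0\}$. Then $\Phi+\epsilon\le Mu$ on $\partial B$ for some $\epsilon,M>0$. By the comparison principle \cite{BT76} the same inequality holds at $y_0$, which is absurd.
\end{proof}

\subsection{Boundaries of Siegel disks}
Call $\theta$ \emph{eventually golden} if all but finitely many of its partial quotients equal $1$.

\begin{thm}[Pseudo-Siegel bounds, \cite{DLZ26}]\label{thm:DLZ}
For each $D\ge3$ there is $K_0$ with the following property. Let $P$ be a polynomial of degree $D$ with a fixed Siegel disk $\Delta$ of eventually golden rotation number, and suppose that $\Crit P\subset\partial\Delta$. Then $\Delta$ lies in an open $K_0$-quasidisk that contains no critical value of $P$.
\end{thm}

The quasidisk is the interior of the pseudo-Siegel disk $\widehat Z^{-1}$. The main theorem in \cite[Section 1.4]{DLZ26} states that this disk is uniformly quasiconformal and almost invariant under $P$. The clause on critical values is not displayed separately in that statement. It is the form in which we use almost invariance, and it comes from the way pseudo-Siegel disks are built \cite{DL22,DLZ26}. One obtains $\widehat Z^{-1}$ from $\overline\Delta$ by filling parabolic fjords. A fjord belonging to a closest return $P^q$ is attached more than one step of $P^q$ away from the critical points of $P^q$ on $\partial\Delta$, while each critical value of $P$ is one step away from such a point. So the critical values remain on $\partial\widehat Z^{-1}$.

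For $p>1$ the return map $f^p$ does not satisfy the hypothesis on $\Crit P$. We now remove it.

\begin{prop}\label{prop:bounds}
For each $D\ge3$ there are $K$ and $C$ with the following property. Let $P$ be any polynomial of degree $D$ with a fixed Siegel disk $\Delta$, centered at $z_0$, of eventually golden rotation number.
\begin{enumerate}
\item $P|_\Delta$ extends to a $K$-quasiconformal homeomorphism of $\C$.
\item For each $c\in\Crit P$, the function $W_c(z)=C-\log\frac{c-z}{c-z_0}$ on $\Delta$, with $W_c(z_0)=C$, satisfies $\re W_c\ge1$ and $|\im W_c|\le C\re W_c$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1.} Suppose first that $\Crit P\subset\partial\Delta$. Let $Q$ be the quasidisk of Theorem \ref{thm:DLZ}, and let $s:Q\to\C$ be the branch of $P^{-1}$ fixing $z_0$. Put $M_z(t)=\max_{|y-z|\le t}|P(y)-P(z)|$. Then
\[
kM_z(t)\le M_z(kt)\le k^DM_z(t)\qquad(k\ge1).
\]
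By compactness of normalized polynomials, a continuum of diameter $t$ through $z$ has an image of diameter $\gtrsim M_z(t)$. Two points $a,b\in Q$ are joined in $Q$ by an arc of diameter $\lesssim|a-b|$. Lifting this arc gives
\[
M_{s(a)}(|s(a)-s(b)|)\asymp|a-b|.
\]
So $s$ is uniformly quasisymmetric. Hence $s(Q)$ is a uniform quasidisk and $s$ has a uniformly quasiconformal extension to $\C$. Its inverse gives (a).

Take $P$ monic. Its filled Julia set is connected, so it has diameter at most $4$. Also $D\prod_c|c-z_0|=1$, so $|c-z_0|\asymp1$ for every critical point $c$. Join $z_0$ to $z\in\Delta$ by a uniform curve in the quasidisk $s(Q)$, which omits $c$. Along this curve $\int|d\zeta|/|\zeta-c|\lesssim1+\log^+(1/|z-c|)$. This gives (b).

\textbf{Step 2.} For general $P$ we apply Lemma \ref{lem:max}(ii) in degree $D$. Fix $w\in\D$. The function $W_{c_i}(h_0(w))$ is holomorphic near $S_\tau$. It is bounded on $S_\tau$, because $c_i-h_0$ is univalent and has no zero. Taking $\Phi=-\re W$ and $\Phi=|\im W|-C\re W$ gives (b).

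For (a), let $\mathcal T$ be the space of univalent maps $\varphi:\D\to\C$ with a quasiconformal extension to $\C$, modulo affine maps. This is the Teichm\"uller space of $\C\setminus\overline\D$. The Teichm\"uller distance between $\varphi_1$ and $\varphi_2$ measures the least dilatation of an extension of $\varphi_2\circ\varphi_1^{-1}$. For $t<1$, the points $\varphi_1=h_0(t\,\cdot)$ and $\varphi_2=h_0(\lambda t\,\cdot)$ depend holomorphically on $(x,\rho)$, and over $S_\tau$ they stay in a bounded part of $\mathcal T$. Let $a:\mathcal T\to\D$ be holomorphic and put $a_k=a(\varphi_k)$. Then
\[
\Phi=\frac{|a_1-a_2|^2}{(1-|a_1|^2)(1-|a_2|^2)}
\]
is plurisubharmonic, and it is an increasing function of the hyperbolic distance from $a_1$ to $a_2$. By Step 1 and the Schwarz lemma it is bounded on $\widehat\Gamma_\tau$ in terms of $D$ alone. So the Carath\'eodory distance from $\varphi_1$ to $\varphi_2$ is bounded on $S_\tau$ in terms of $D$.

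This bounds the Teichm\"uller distance, by an argument of Earle \cite{Ear74}. Indeed, a change of base point reduces us to the pair $(\mathrm{id},\varphi)$. The ratios $(\varphi(w_1)-\varphi(w_2))/(\varphi(w_1)-\varphi(w_3))$ are holomorphic maps $\mathcal T\to\C\setminus\{0,1\}$, and they lift to $\D$. So they move a bounded hyperbolic distance, and $\varphi$ is uniformly quasisymmetric. Letting $t\to1$ proves (a).
\end{proof}

\section{Geometry of the hedgehogs of $f$ when $x\in\cZ_\theta$}

We write $\cZ$ for the set of pairs $(\theta,x)$ with $x\in\cZ_\theta$, and usually omit $\theta$. Two standard facts will be used for gluing.

The first is Rickman's lemma \cite[Lemma 2]{DH85}. Suppose that a homeomorphism agrees on a closed set $E$ with a quasiconformal map $F$ of $\C$, and is quasiconformal off $E$. Then it is quasiconformal, and almost everywhere on $E$ it has the dilatation of $F$.

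The second is that a quasiconformal self-map of a simply connected domain is the identity on the boundary if and only if it is the identity on the prime ends, and in that case it moves points a bounded hyperbolic distance; see \cite{EM88}. (If the boundary were fixed and some prime ends were moved, then a linking argument would force almost all rays in an interval to land at one point.) For prime ends and the theorems of Lindel\"of and Beurling we refer to \cite{Pom92}.

\subsection{Limits of Siegel disks}\label{ss:limits}
Let $x\in X$ have multiplier $e^{2\pi i\theta}$ with $\theta$ irrational. An \emph{approximation} of $x$ is a sequence $x_n\to x$ with eventually golden rotation numbers $\theta_n\to\theta$. Approximations exist because the multiplier is an open map. Call one \emph{complete} if the distance from each $c_i(x_n)$ to the cycle of Siegel disks $\Delta_l(x_n)$ tends to $0$. Let $\cZ^*$ be the set of points with a complete approximation. By a diagonal argument, $\cZ^*$ is closed among the parameters with irrational rotation number.

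Along a subsequence, $\overline{\Delta_l(x_n)}$ converges to a continuum $H_l^0\ni z_l$. It contains a critical point of $P$, and $f(H_l^0)=H^0_{l+1}$. If $z_l$ has a Siegel disk for $f$, then $H^0_l$ meets every invariant curve in that disk, and so contains the disk. It follows that every approximation of a point of $\cZ_\theta\cup\Gamma_\theta$ is complete. Thus
\begin{equation}\label{eq:incl}
\cZ_\theta\cup\Gamma_\theta\subset\cZ^*.
\end{equation}

Now fix $x\in\cZ^*$ and a complete approximation along which these limits exist. The Julia set of $f$ is connected. Let $H_l$ be the union of $H^0_l$ and its bounded complementary components. We drop the index $l$ when possible, and write $P_n$ and $\Delta_n$ for the objects attached to $x_n$.

\begin{lem}\label{lem:F}
There is a $K$-quasiconformal homeomorphism $F$ of $\C$ with $F(H)=H$ and $F=P$ on $H$. Consequently $f:H_l\to H_{l+1}$ is a homeomorphism.
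\end{lem}

\begin{proof}
Let $F_n$ be the extension of $P_n|_{\Delta_n}$ given by Proposition \ref{prop:bounds}. Along a subsequence $F_n\to F$, where $F(H^0)=H^0$ and $F=P$ on $H^0$. Since $F^{-1}$ is continuous, the set $E=P^{-1}(H^0)\setminus H^0$ accumulates on $H^0$ only at critical points.

Let $V$ be a bounded component of $\C\setminus H^0$. As $F=P$ on $\partial V$, the argument principle shows that $P|_V$ takes each value in $F(V)$ once, and takes no other value outside $H^0$. Suppose that $V$ meets $E$. Then $V\cap\partial E$ is infinite and is mapped into $\partial F(V)$. Choose $b\in V\cap\partial E$ such that $y=F^{-1}(P(b))\in\partial V$ is not critical. Points of $V$ near $y$ are mapped into $F(V)$, and their images have a second preimage near $b$. This is a contradiction.

So $P:V\to F(V)$ is conformal. By Rickman's lemma we may replace $F$ by $P$ on all such $V$. Finally $f(H_l)\subset H_{l+1}$ by the maximum principle, and the compositions $P|_{H_l}$ are bijective.
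\end{proof}

\subsection{The exterior circle map}
Let $\phi:\C\setminus\overline\D\to\C\setminus H$ be the conformal map with $\phi'(\infty)>0$, and put $\Psi(\zeta)=\phi(e^{2\pi i\bar\zeta})$ for $\zeta\in\HH$. We call $\zeta$ the \emph{exterior coordinate} and $\Psi(\eta+i\R_+)$ the \emph{ray} at $\eta\in\R$. Define $\Psi_n$ in the same way for $\overline{\Delta_n}$. Then $\Psi_n\to\Psi$ locally uniformly.

On the prime ends, $F_n$ and $F$ induce uniformly quasisymmetric homeomorphisms $g_n\to g$ of $\R$ commuting with the unit translation. Their rotation numbers are $\theta_n$ and $\theta$.

A \emph{bubble} is a component of $P_n^{-1}(\Delta_n)$ other than $\Delta_n$. Every point $b$ of a bubble satisfies
\begin{equation}\label{eq:cone}
\dist(b,\Delta_n)\ge\delta\dist(b,\Crit P_n),\qquad\delta=\delta(D)>0.
\end{equation}
To see this, note that $P_n$ is univalent on a disk about $b$ of radius $2R\asymp\dist(b,\Crit P_n)$. The point $a\in\Delta_n$ with $P_n(a)=P_n(b)$ is outside this disk. Suppose that $y\in\Delta_n$ has $|y-b|=\epsilon R$ with $\epsilon$ small. Then there is $y'\in\Delta_n$ with $|y'-b|=R$. We have $|y-a|\gtrsim|y-y'|$ and $|F_n(y)-F_n(a)|\lesssim\epsilon|F_n(y)-F_n(y')|$. Quasisymmetry of $F_n$ forces $\epsilon\gtrsim1$.

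Pass to a subsequence along which the union of the bubbles converges, in exterior coordinates, to a closed set $\cB\subset\overline\HH$. Put $\Xi=\cB\cap\R$. Note that $P\circ\Psi$ maps $\cB\cap\HH$ into $H$.

\begin{lem}\label{lem:Xi}
\begin{enumerate}
\item $\Xi/\Z$ is finite, and the ray at each $\xi\in\Xi$ lands at a critical point of $P$. A continuum in $\cB$ joins $\xi$ to the exterior coordinate of a point of $P^{-1}(z_l)\setminus\{z_l\}$.
\item Near $\R\setminus\Xi$, the map $\Psi^{-1}\circ P\circ\Psi$ extends analytically with boundary values $g$.
\item If critical points of $P_n$ converge to $c\in H$, then their exterior coordinates accumulate only at points of $\Xi$ whose rays land at $c$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $b_n$ be bubble points whose coordinates tend to $\xi\in\Xi$. Along a subsequence $b_n\to c\in H$. Since $P(c)\in H^0$ we have $c\in H^0$, and $c$ is critical by \eqref{eq:cone}. Each bubble contains a preimage of $z_l$ other than $z_l$, and these preimages stay away from $H$. This gives the continuum.

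It also shows that for small $t$ a path in the bubble joins $b_n$ to the circle $|z-c|=t$ inside that circle. By Beurling's estimate the path has diameter $O(\sqrt t)$ in the exterior coordinate. Its endpoints accumulate at a point $b(t)$ of the circle with $\dist(b(t),H)\ge\delta t$, whose coordinate is within $O(\sqrt t)$ of $\xi$. Two such points at distance less than $\delta t/2$ have coordinates within $O(\sqrt t)$ of each other. So for every small $t$ the set $\Xi/\Z$ is covered by boundedly many intervals of length $O(\sqrt t)$. Hence it is finite.

In exterior coordinates the paths accumulate on a nondegenerate continuum in $\cB$ through $\xi$, whose part in $\HH$ is mapped by $\Psi$ into $\{|z-c|\le t\}$. Every small crosscut around $\xi$ meets this part. So all principal points of $\xi$ are within $t$ of $c$. As $t$ is arbitrary, the ray lands at $c$.

(b) A half-disk at $\eta\notin\Xi$ is free of bubbles for large $n$. There $P_n$ lifts to a holomorphic map into $\HH$ with boundary values $g_n$. Reflect and pass to the limit.

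(c) By the proof of (a), it suffices to join the critical point to the closure of a bubble by a path outside $\Delta_n$ of diameter $o(1)$. If its image is in $\overline{\Delta_n}$, it is already in such a closure. Otherwise the shortest segment from its image to $\overline{\Delta_n}$ has two lifts starting at the critical point, with different endpoints. At most one of these endpoints lies in $\overline{\Delta_n}$.
\end{proof}

\begin{lem}\label{lem:sep}
The sets $H_l$ are disjoint, and $z_l$ is the only periodic point in $H_l$. The part of $H_l$ in the Fatou set is the Siegel disk of $z_l$, or is empty if there is no such disk. In particular $H_l=H_l^0$. Every bounded Fatou component is eventually mapped into $\bigcup_lH_l$.
\end{lem}

\begin{proof}
Suppose that a periodic external ray of $f$ lands on $H$. Its $P$-iterates land at noncritical points, so they define prime ends outside $\Xi$. By Lemma \ref{lem:Xi}(b) these form a periodic orbit of $g$ modulo $\Z$, which is impossible. So $H$ contains no repelling or parabolic periodic point.

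For a polynomial with connected Julia set, any two other periodic points are separated by two periodic rays with a common landing point \cite[Theorem 3.3]{GM93}. This proves the first sentence.

The orbit of a Fatou point of $H$ therefore cannot converge to a cycle. So it enters a Siegel disk, whose center lies in $H$ because $H$ is full. This is the disk of $z_l$, which is contained in $H^0$. Since $P$ is injective on $H$, the point was in that disk from the start.

In particular no critical point is in the Fatou set. The boundary of any Siegel disk lies in the postcritical closure, hence in one $H_l$. The last sentence follows.
\end{proof}

Let $\Omega=\C\setminus\bigcup_lH_l$, and choose $y_*>0$ such that $\Psi$ maps the strip $\Sigma=\{0<\im\zeta<y_*\}$ into $\Omega$. The domain $\Omega$ contains no critical value of $P$, and $P^{-1}(\Omega)\subsetneq\Omega$. Let $J$ be a component of $\R\setminus\Xi$. Then $g^{-1}:g(J)\to J$ extends to a lift $\Sigma\to\HH$ of a branch of $P^{-1}$.

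Next lift $\Psi|_\Sigma$ to the universal cover $\HH$ of $\Omega$, and reflect. We obtain a real-symmetric univalent map $\chi$ on $\{|\im\zeta|<y_*\}$ that conjugates the unit translation to a M\"obius map. In the coordinate $\chi$, the branch $g^{-1}:g(J)\to J$ extends to a holomorphic self-map of $\HH$ that is not onto. By the Schwarz lemma,
\begin{equation}\label{eq:neg}
g\text{ has negative Schwarzian derivative on }\R\setminus\Xi\text{ in the coordinate }\chi.
\end{equation}
By Koebe's theorem, $\chi$ has bounded distortion on intervals of bounded length.

\subsection{Real bounds and almost invariant disks}
Let $s_m/q_m$ be the convergents of $\theta$, with $s_{-1}=1$ and $q_{-1}=0$. Put
\[
R_m=g^{q_m}-s_m,\qquad\ell_m(y)=|R_m(y)-y|,\qquad\epsilon_m=|q_m\theta-s_m|\asymp1/q_{m+1}.
\]
Let $I_m(y)$ be the interval with endpoints $R_m^{\pm1}(y)$. In this subsection the constants depend only on $K$, $y_*$ and $\#(\Xi/\Z)$.

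For an interval $T$ divided into consecutive parts $T^-,M,T^+$, consider the cross-ratio $|M||T|/(|T^-||T^+|)$. Suppose that $T$ is covered by boundedly many consecutive fundamental intervals of $R_m$. Then only boundedly many of its first $O(q_{m+1})$ pullbacks meet $\Xi$. At those steps we use the quasisymmetry of $g$. At the other steps the cross-ratio does not increase in the coordinate $\chi$, by \eqref{eq:neg}. Hence
\begin{equation}\label{eq:cr}
\text{a bounded cross-ratio in $T$ stays bounded under $O(q_{m+1})$ pullbacks.}
\end{equation}

\begin{lem}\label{lem:real}
We have $\ell_m(y')\asymp\ell_m(y)$ for $y'\in I_m(y)$. There is a homeomorphism $\beta$ of $\R$, commuting with the unit translation, with $\beta\circ g=\beta+\theta$. At most one ray lands at each point of $H\setminus\{z_l\}$.
\end{lem}

\begin{proof}
Write $R=R_m$, and let $y_0$ minimize $\ell_m$. Let $\gamma(y)$ be the cross-ratio of $[y,Ry]$ in $[R^{-1}y,R^2y]$. Then $\gamma(y_0)\le3$. By \eqref{eq:cr}, $\gamma$ is also bounded at $R^{-1}y_0$ and $R^{-2}y_0$, so $|y_0-R^{-2}y_0|\lesssim\ell_m(y_0)$. By minimality, $\gamma$ is bounded on $[R^{-2}y_0,R^{-1}y_0]$. Every orbit enters this interval modulo $\Z$ within $2q_{m+1}$ steps, so $\gamma$ is bounded everywhere. Thus $\ell_m(Ry)\asymp\ell_m(y)$ for all $y$, and the first claim follows.

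That claim would fail, as $m\to\infty$, at an endpoint of a maximal wandering interval. So $\beta$ exists.

Suppose that the rays at $\eta\not\equiv\eta'$ land at $z\ne z_l$. Then the rays at $g^k\eta$ and $g^k\eta'$ land at $F^k(z)\ne z$. For a suitable $k>0$ the two pairs are linked, which is impossible.
\end{proof}

Fix a large $m$, and put $q=q_m$ and $y_i=\beta^{-1}(i/q)$. Then $y_{i+1}-y_i\asymp\ell_{m-1}(y_i)$. Let $L$ and $b$ be the piecewise linear functions with $L(i)=y_i$ and $b(i)=y_{i+1}-y_i$, and set
\[
\Lambda(s,t)=\Psi\bigl(L(s)+i\,t\,b(s)\bigr),\qquad s\in\R/q\Z,\quad0<t\le1.
\]
Let $D_m$ be the Jordan domain bounded by the curve $\Lambda(\cdot,1)$. Then $\Lambda$ is a chart of $\overline{D_m}\setminus H$ with bounded dilatation. Let $\sigma:\R/q\Z\to\partial\D$ be the composition of $\Lambda(\cdot,1)$ with a Riemann map $(D_m,z_l)\to(\D,0)$.

\begin{lem}\label{lem:Dm}
\begin{enumerate}
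\item For $0\le k<q$ there is a uniformly quasiconformal homeomorphism $T_k$ of $D_m$ that equals $P^k$ on $H$ and acts on $\partial D_m$ by $s\mapsto s+ks_m$.
\item $\sigma$ is uniformly quasisymmetric.
\item The set $H\cup\Lambda(\{t\le1/2\})$ has hyperbolic area $O(q)$ in $D_m$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The map $G=L^{-1}\circ g^k\circ L$ is at bounded distance from the translation by $ks_m$. Applying \eqref{eq:cr} to equally spaced quadruples shows that $G^{-1}$ is quasisymmetric at small scales. So $G$ is uniformly quasisymmetric on $\R$.

Hence $G$ extends to a uniformly quasiconformal map of the strip $\R\times[0,1]$ that equals the translation on the top side and commutes with $s\mapsto s+q$. For this, map the strip to $\HH$ by an exponential and take the Douady--Earle extension.

Transport this map by $\Lambda$ and use $F^k$ on $H$. The two pieces induce the same map on the prime ends of $H$, so they fit together continuously. Since $F^k=P^k$ on $H$, the dilatation of $F^k$ is trivial almost everywhere on $H$. Rickman's lemma gives (a).

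(b) and (c). In logarithmic coordinates, the composition of $\Lambda$ with the Riemann map extends by reflection in $t=1$ to an embedding of $\R\times(0,2)$ with bounded dilatation. So $\sigma$ is quasisymmetric at bounded scales. Also, the image of $\{t>1/2\}$ contains a relative neighbourhood of each arc $\sigma[i,i+1]$ whose width is comparable to the length of that arc. This gives (c).

For an integer $1\le n\le q/4$, choose the integer $i$ minimizing $|\sigma[i,i+n]|$. This arc is no longer than its two neighbours $\sigma[i-n,i]$ and $\sigma[i+n,i+2n]$. The maps $T_k$ fix $z_l$ and realize all integer translations of $\R/q\Z$. So for every integer $i$ the arc $\sigma[i,i+n]$ is at most a bounded multiple of each neighbour. This gives (b).
\end{proof}

\begin{lem}\label{lem:dense}
The $P$-orbit of each critical point $c\in H$ of $P$ is dense in $\partial H$.
\end{lem}

\begin{proof}
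Let $\xi\in\Xi$ be a point whose ray lands at $c$. For real $\eta\ne\xi$ near $\xi$, apply Koebe's theorem to the extension of $g^{-1}$ near $g(\eta)$. Since $g$ is quasisymmetric, $\cB$ avoids a disk about $\eta$ of radius $\asymp|\eta-\xi|$. On the other hand, $\cB$ meets every small semicircle about $\xi$. So $\xi+iy$ is at bounded hyperbolic distance from $\cB$ for all small $y$. By \eqref{eq:cone},
\begin{equation}\label{eq:ray}
|u-c|\asymp\dist(u,H)\qquad\text{for }u=\Psi(\xi+iy),\ y\text{ small}.
\end{equation}

Fix a small $\epsilon>0$ and let $m$ be large. For $n\ge0$ put $u_n=\Psi(\xi+i2^{-n}\epsilon\,\ell_{m-1}(\xi))$. Let $Q_n$ be the ball of radius $1/10$ about $u_n$ in the hyperbolic metric of $\C\setminus H$. The points $L^{-1}(g^k\xi)$, $0\le k<q$, are uniformly separated and $O(1)$-dense in $\R/q\Z$. So if $\epsilon$ is small enough, the sets $T_k(Q_n)$ are pairwise disjoint and lie in $\Lambda(\{t\le1/2\})$.

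Suppose that $u_n$ is at distance at least $1$ from $c$ in the hyperbolic metric of $D_m$. By \eqref{eq:ray}, $\dist(u_n,\partial D_m)\lesssim\dist(u_n,H)$. So $Q_n$ contains a ball of definite radius for that metric, and so does each of the $q$ sets $T_k(Q_n)$. By Lemma \ref{lem:Dm}(c), this happens for only boundedly many $n$. Consecutive points $u_n$ are at bounded distance, so $c$ is at bounded distance from $u_0$ in $D_m$.

Applying the maps $T_k$, we see that every point of the curve $\Lambda(\cdot,1/2)$ is at bounded distance in $D_m$ from the orbit of $c$. As $m\to\infty$, this curve converges to $\partial H$, and its points become uniformly close to $\partial D_m$. So the corresponding Euclidean distances tend to $0$.
\end{proof}

\subsection{The conformal angle}\label{ss:angle}
Off $\Xi_l$, the map $f$ sends a one-sided neighbourhood of the exterior circle of $H_l$ into the complement of $H_{l+1}$. By reflection it induces there an analytic map $f_*$ between the exterior circles, which intertwines $g_l$ and $g_{l+1}$. By minimality, $\beta_{l+1}\circ f_*-\beta_l$ is constant. We normalize the $\beta_l$ so that all these constants equal $\theta/p$ in $\T$.

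If the ray at $\eta$ lands at $z\in H_l\setminus\{z_l\}$, call $\beta_l(\eta)\in\T$ the \emph{angle} of $z$. Then $f$ adds $\theta/p$ to angles. At critical points of $P$ this follows by first applying a power of $P$.

Let $t_i$ be the angle of $c_i$, with the remaining freedom fixed by $t_1=0$, and define
\[
A(x)=(t_2,\dots,t_{d-1}).
\]
By Lemma \ref{lem:real}, for $a\ge0$,
\begin{equation}\label{eq:rel}
f^a(c_i)=c_k\iff j(k)=j(i)+a\ \text{ and }\ t_k=t_i+a\theta/p.
\end{equation}
The set $\Xi_l/\Z$ has at most $d-1$ points, and $\beta_l(\Xi_l)$ is determined by $\theta$, $j$ and $A(x)$.

\begin{prop}\label{prop:cont}
We have $\cZ^*=\cZ$, each $\cZ_\theta$ is compact, and Parts \textup{(a)} and \textup{(d)} of the Main Theorem hold. The maps $\Psi_l$ and $\beta_l$ also depend continuously on $x\in\cZ$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:dense}, each critical orbit is dense in $\bigcup_l\partial H_l$. So $\cZ^*\subset\cZ$, and \eqref{eq:incl} gives $\cZ^*=\cZ$ and $\Gamma_\theta\subset\cZ_\theta$. The set $\cZ_\theta$ is closed and lies over the connectedness locus, so it is compact.

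The same lemma shows that $H_l$, and hence $\Psi_l$ and $g_l$, are determined by $x$. So the corresponding objects converge to them along every approximation of $x$. The conjugacies to rotations also converge, up to constants, because $g_l$ is minimal. The exterior coordinates of the critical points converge by Lemmas \ref{lem:Xi}(c) and \ref{lem:real}. The angle $A(x)$ can be read off from the critical points of $P$ in $H_0$. A diagonal argument now gives all the continuity statements.

Let $\theta$ be a Herman number and $x\in\cZ_\theta$. The map $P$ is injective on the closed Siegel disk of $z_l$. For such rotation numbers, a theorem of Herman \cite{Her85,Yoc02} says that the boundary of the disk then contains a critical point of $P$. By Lemma \ref{lem:dense} this boundary is $\partial H_l$. So $x\in\Gamma_\theta$.
\end{proof}

\section{Proof of the Main Theorem}

Parts (b) and (c) remain. In the first two subsections we show that the conformal angle determines the parameter locally. In the third we construct the tori for attracting multipliers, and in the fourth we pass to the limit. The last subsection treats the cubic case.

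\subsection{Quasiconformal conjugacies between hedgehogs}
Let $x,x'$ lie in a compact subset of $\cZ$ and have the same $\theta$, pattern and conformal angle. Primes mark the objects attached to $x'$, except that $Dg$ denotes a derivative. The constants depend only on the compact subset. By Proposition \ref{prop:cont}, both $y_*$ and the heights of the continua in Lemma \ref{lem:Xi}(a) are bounded below on it.

\begin{lem}\label{lem:qs}
The conjugacy $\kappa=(\beta')^{-1}\circ\beta$ is uniformly quasisymmetric.
\end{lem}

\begin{proof}
\textbf{Step 1.} For $\xi\in\Xi$ put $G(s)=|g[\xi-s,\xi+s]|$. We show that
\begin{equation}\label{eq:flat}
G(s_1)\lesssim(s_1/s_2)^2\,G(s_2)\qquad(0<s_1<s_2\lesssim1).
\end{equation}
By quasisymmetry we may discard boundedly many dyadic scales. So we may assume that $s_2$ is small and that no point of $\Xi$ has distance from $\xi$ in $[s_1/2,2s_2]$.

For $s_1<t<s_2$, the semicircle of radius $t$ about $\xi$ meets $\cB$. Follow it from $\xi\pm t$ until $P\circ\Psi$ first takes a value in $H$. The two arcs have angular sizes $a_\pm(t)$ with $a_++a_-\le\pi$.

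The lift of $P$ multiplies heights by at most $D$. So it maps the arcs starting at $\xi+t$ to crosscuts of $\HH$ lying in $\Sigma$. The extension of $g^{-1}$ to $\Sigma$ is a left inverse of this lift. Hence the lift is injective on the union of the arcs, and no crosscut ends in $g[\xi+s_1/2,\xi+2s_2]$. So each crosscut separates $g[\xi+s_1/2,\xi+s_1]$ from $g[\xi+s_2,\xi+2s_2]$. The left side is symmetric. Comparing moduli gives
\[
\int_{s_1}^{s_2}\frac{dt}{t\,a_\pm(t)}\le\frac1\pi\log\frac{G(s_2)}{G(s_1)}+O(1).
\]
Adding the two inequalities and using $1/a_++1/a_-\ge4/\pi$ proves \eqref{eq:flat}.

\textbf{Step 2.} Put $\Xi_m=\bigcup_{0\le k<q_m}g^{-k}(\Xi)$. We show that
\begin{equation}\label{eq:ratio}
\frac{\ell_m(y)}{\ell_{m-1}(y)}\asymp\Bigl(1+\frac{\dist(\beta(y),\beta(\Xi_m))}{\epsilon_m}\Bigr)^{-2}.
\end{equation}
Write $\ell=\ell_{m-1}$, and consider the multiplicative cocycle $J_k(y)=Dg^k(y)\,\ell(y)/\ell(g^ky)$ for $k\le q_m$. Call a time $n<q_m$ exceptional if the interval with endpoints $R_{m-1}^{\pm2}(g^ny)$ meets $\Xi$. There are boundedly many such times.

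Each stretch between them contributes a factor $\asymp1$, by Lemma \ref{lem:real} and the real Koebe principle. An exceptional time contributes a factor $\lesssim\dist(g^ny,\Xi)/\ell(g^ny)\lesssim1$, by \eqref{eq:flat} and the Koebe principle. So $J_k\lesssim1$. Moreover $J_{q_m}\lesssim\ell_m(\xi)/\ell(\xi)$ on $[\xi,R_m\xi]$.

By Lemma \ref{lem:real}, the mean of $J_{q_m}$ on that interval is $\asymp1$. Hence $\ell_m\asymp\ell$ on $\Xi$. Since $J_k\lesssim1$, the same holds on $\Xi_m$.

Now we use Yoccoz's lemma \cite[Section 4.1]{FM99}. Suppose that a diffeomorphism of negative Schwarzian derivative sends each of $a$ consecutive intervals to the next, and that the first and last are comparable to the total length. Then the $k$-th has relative length $\asymp\min(k,a+1-k)^{-2}$. Applying this to $R_m$ on each component of $\R\setminus\Xi_m$ gives \eqref{eq:ratio}.

\textbf{Step 3.} Put $\varrho_m(y)=\ell_m'(\kappa y)/\ell_m(y)$. The right side of \eqref{eq:ratio} is the same for $x$ and $x'$. So $\varrho_m(\tilde y)\asymp\varrho_{m-1}(y)$ for $\tilde y\in I_{m-1}(y)$.

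Let $I^\pm$ be the two intervals of length $s\le1$ with an endpoint at $y$. Let $m^\pm$ be the largest $m$ with $I^\pm\subset I_{m-1}(y)$. Then $I^\pm$ consists of one or more consecutive fundamental intervals of $R_{m^\pm}$ and part of the next one. Therefore $|\kappa(I^\pm)|\asymp s\,\varrho_{m^\pm-1}(y)$.

Since $\epsilon_{m+2}<\epsilon_m/2$, Lemma \ref{lem:real} shows that $\ell_m(y)$ decreases at a definite geometric rate. The two halves of $I_m(y)$ are comparable, so $|m^+-m^-|$ is bounded. Hence $|\kappa(I^+)|\asymp|\kappa(I^-)|$.
\end{proof}

\begin{lem}\label{lem:ext}
For each $l$ there is a uniformly quasiconformal map $\varphi_l$ of $\C$ with $\varphi_l(H_l)=H_l'$, given in exterior coordinates by the Beurling--Ahlfors extension of $\kappa$. Together these maps conjugate $f$ to $f'$ on $\bigcup_lH_l$ and send $c_i$ to $c_i'$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:Dm}(b), the map $\Lambda(s,1)\mapsto\Lambda'(s,1)$ extends to a uniformly quasiconformal map $D_m\to D'_m$. In exterior coordinates the boundaries of these disks are uniformly Lipschitz graphs. After vertical shears flatten them, the boundary map becomes $L'\circ L^{-1}$. This is the piecewise linear interpolation of $\kappa$ at the points $y_i$, so it is uniformly quasisymmetric. Extend it by the Beurling--Ahlfors formula.

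We obtain uniformly quasiconformal maps of $\C$. As $m\to\infty$ they converge on $\C\setminus H$ to the required map. Let $\varphi_l$ be a limit on $\C$.

The maps $\varphi_l$ preserve the angles of accessible points. So they send $c_i$ to $c_i'$ and conjugate $f$ to $f'$ on $\bigcup_l\partial H_l$. If $H_l$ has interior, then $\varphi_l$ maps one Siegel disk onto the other. Its action on their prime ends commutes with the irrational rotation, so it is a rotation. By Rickman's lemma we may replace $\varphi_l$ on the Siegel disk by the conformal conjugacy with the same boundary values.
\end{proof}

\subsection{Rigidity of the conformal angle}

\begin{prop}\label{prop:rigid}
Let $x\in\cZ$. Suppose that two points of $\cZ$ have the same $\theta$ and conformal angle, and satisfy every equality $c_i=c_k$ that holds at $x$. If they are close enough to $x$, then they coincide. In particular, the fibers of $A:\cZ_\theta\to\T^{d-2}$ are finite.
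\end{prop}

\begin{proof}
Let $x_n,x_n'\to x$ be such pairs, with polynomials $f_n,f_n'$. We pass to subsequences freely.

\textbf{Step 1.} Define $\phi_0=\phi_{0,n}$ to be the map of Lemma \ref{lem:ext} on a fixed small neighbourhood of each $H_l(x)$, and to be the B\"ottcher conjugacy tangent to the identity near $\infty$. Off $\bigcup_lH_l(x)$ these pieces converge locally in $C^1$ to the identity. So we can interpolate them to uniformly quasiconformal maps of $\C$.

Then $\phi_0\to\phi_*$, where $\phi_*$ is the identity outside the Siegel disks of $f$, if there are any, and commutes with $f$ on them. By Rickman's lemma, $\phi_*$ has a quasiconformal lift $\psi_*$, with $f\circ\psi_*=\phi_*\circ f$, that is the identity outside the preimages of these disks. We have $\psi_*=\phi_*$ on $\bigcup_lH_l(x)$.

\textbf{Step 2.} Let $\phi_1$ be the quasiconformal map with $\phi_1(z)=z+o(1)$ at $\infty$ for which $\phi_0\circ f_n\circ\phi_1^{-1}$ is a polynomial. Then $\phi_1\to\psi_*$, and this monic centered polynomial tends to $f$. It has the same critical multiplicities as $f$ and $f_n'$, and the same marked critical values as $f_n'$. Critical values are local coordinates when the multiplicities are fixed. So $f_n'\circ\phi_1=\phi_0\circ f_n$ for large $n$.

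On $H_l(x_n)$ both $\phi_0$ and $\phi_1$ lift $\phi_0\circ f_n$, and they are uniformly close. So they agree outside small disks about the critical points. The set where they differ inside the disk about $c_i$ is open and closed in $H_l(x_n)\setminus\{c_i(x_n)\}$. A cut point of a full continuum is the landing point of at least two rays \cite[Theorem 6.6]{McM94}. By Lemma \ref{lem:real}, this set is therefore empty.

So $\phi_0^{-1}\circ\phi_1$ is the identity on $\bigcup_lH_l(x_n)$, on its prime ends, and near $\infty$. Use the exterior coordinates to identify the bordered surfaces $\Omega(x_n)$ with $\Omega(x)$. The uniformly quasiconformal maps $\phi_0^{-1}\circ\phi_1$ then converge, up to the border, to $\phi_*^{-1}\circ\psi_*$. This limit is the identity except on some Fatou components inside $\Omega(x)$, where it moves points a bounded hyperbolic distance. So it is homotopic to the identity relative to the border and a neighbourhood of $\infty$. The same then holds for $\phi_0^{-1}\circ\phi_1$ when $n$ is large. By \cite{EM88}, $\phi_1$ is isotopic to $\phi_0$ relative to $\bigcup_lH_l(x_n)$ and a neighbourhood of $\infty$.

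\textbf{Step 3.} Lifting the isotopy repeatedly gives maps $\phi_k$ of the same maximal dilatation with $f_n'\circ\phi_{k+1}=\phi_k\circ f_n$. By Lemma \ref{lem:sep} they stabilize at every Fatou point. So they converge to a quasiconformal conjugacy that respects the markings, is conformal on the basin of $\infty$, and equals $z+o(1)$ at $\infty$.

\textbf{Step 4.} Call two parameters equivalent if such a conjugacy exists. The class of a point of $\cZ$ is a holomorphic image of the ball of invariant Beltrami coefficients on its filled Julia set. Along this ball the multiplier is holomorphic of modulus one, hence constant. The condition defining $\cZ_\theta$, the pattern and the angle are preserved too.

So the class lies in a compact set of points with the same $\theta$, pattern and angle. By \eqref{eq:rel} and Steps 1--3, all classes are open in this set. Hence they are compact and finite in number. By the maximum principle each class is a single point.
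\end{proof}

\subsection{The tori for attracting multipliers}\label{ss:attr}
Fix a pattern $j$ and put $M=d_0\cdots d_{p-1}$. Let $\mathcal A_j$ be the set of triples $(\tau,t,x)$ such that $\tau\in\HH$, $t=(t_2,\dots,t_{d-1})\in\T^{d-2}$, and some $(x,\rho)\in S_\tau$ satisfies
\[
c_i=h_{j(i)}(e^{2\pi it_i})\quad\text{for all }i,\qquad\text{where }t_1=0.
\]

\begin{prop}\label{prop:attr}
The projection $\mathcal A_j\to\HH\times\T^{d-2}$ is a covering. It has $N$ components, each of degree $M-1$, and its local sections are holomorphic in $\tau$. The components correspond bijectively to the \emph{centers}, that is, the points of $X$ with $c_i=z_{j(i)}$ for all $i$. Each component shrinks to its center as $\im\tau\to\infty$.
\end{prop}

\begin{proof}
\textbf{Step 1: the model.} Let $\mathcal M$ be the space of tuples $(B_l)_{l\in\Z/p}$ of Blaschke products of degree $d_l$ fixing $0$ and $1$, with the critical points of $B_l$ in $\D$ labelled $u_i$, $j(i)=l$. The map $(u_i):\mathcal M\to\D^{d-1}$ is a homeomorphism \cite{Zak98}.

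Let $\mathcal H$ be a component of the set of $x\in X$ for which the cycle is attracting and each $c_i$ lies in the Fatou component of $z_{j(i)}$. By \cite[Theorem 5.1]{Mil12}, continuously varying Riemann maps of these Fatou components conjugate $f$ to a tuple $(B_l)$ and give a homeomorphism $\mathcal H\to\mathcal M$. So $\mathcal H$ contains exactly one center.

\textbf{Step 2: the covering.} We show that $(\tau,t)$ determines exactly one labelled conformal conjugacy class of tuples. Choose $|\nu|<s<1$ and put $U_l^0=s\D$. Consider branched coverings $U^1_l\to U^0_{l+1}$ of degree $d_l$ by a disk, with critical values $\nu e^{2\pi it_i}$, $j(i)=l$, and with all critical points on the boundary of one univalent sheet over $|\nu|\D$. Cutting along the outward radial slits from the critical values shows that there is exactly one.

Identify that sheet with $\D$ so that the covering is $w\mapsto\nu w$ on it. Then $U^0_l\Subset U^1_l$. Inductively, the covering extends uniquely to $U_l^{n+1}\to U^n_{l+1}$ without new branching. The union $\bigcup_nU^n_l$ is simply connected. Its return map is proper of degree $M\ge2$ and attracts every point, so the union is a disk and not a plane. This proves existence and uniqueness.

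In the model the critical values have modulus at most $|\nu|$. So the $u_i$ stay in a compact set locally in $\tau$, and they tend to $0$ as $\im\tau\to\infty$. By uniqueness the class depends continuously on $(\tau,t)$. It has no automorphisms, since $u_1\ne0$. So it has exactly $M-1$ representatives in $\mathcal M$, one for each boundary fixed point of the return map. Thus each $\mathcal H$ contributes a covering of degree $M-1$.

The map $w\mapsto w|w|^{(\tau'-\tau)/(i\im\tau)}$ fixes $\partial\D$ and conjugates multiplication by $\nu$ to multiplication by $e^{2\pi i\tau'/p}$. Its Beltrami coefficient is holomorphic in $\tau'$. Spreading it over the basin and integrating shows that the sections are holomorphic in $\tau$.

\textbf{Step 3: connectedness.} Take a closed loop in this covering with $\tau$ fixed. Let $n_i$ be the winding number of $e^{2\pi it_i}$, and let $a_l$ be that of $h_l'(0)$ in the model. Since $h_l(w)/w$ has no zero on $\overline\D$, the winding number of $u_i$ is $a_{j(i)}+n_i$.

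The function $B_l'(z)/\prod_{j(i)=l}(z-u_i)$ has no zero on $\overline\D$, and $B_l'(1)>0$. So $B_l'(0)$ winds as $\prod_{j(i)=l}u_i$ does. From $\nu h'_{l+1}(0)=B_l'(0)h_l'(0)$ we get
\begin{equation}\label{eq:wind}
a_{l+1}=d_la_l+\sum_{j(i)=l}n_i.
\end{equation}
If only $t_2$ varies, then going once around the cycle gives $n_2=-(M-1)a_{j(2)+1}$. So the $t_2$-circle must be traversed $M-1$ times before a lift closes. The covering is therefore connected.

\textbf{Step 4: the number of centers.} Order the labels along the cycle. Let $m_i\ge0$ be the number of steps from $z_{j(i)}$ to $z_{j(i+1)}$, taken cyclically, so that $\sum m_i=p$. Write
\[
f(z)=d\int_0^z\prod_i(\zeta-c_i)\,d\zeta+a^d,\qquad\sum_ic_i=0.
\]
The equation $f^{m_i}(c_i)=c_{i+1}$ has degree $d^{m_i}$ in $(c,a)$. The top homogeneous parts of these $d-1$ equations vanish together only if all critical values are $0$, that is, only at $(c,a)=0$. By B\'ezout's theorem there are $d^p$ solutions $(c,a)$. So there are $d^{p-1}$ solutions $(c,a^d)$, counted with multiplicity. They are exactly the centers of period $n\mid p$ with pattern $j\bmod n$.

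Near a center, the equations generate the same ideal as the functions $c_i-z_{j(i)}$. By Step 1, each of these is $u_i$ times a continuous function without zeros. So the local degree is one and the solution is simple. M\"obius inversion gives $N$ centers of exact period $p$.
\end{proof}

\subsection{Proof that $\cZ_\theta$ is a union of tori}
We need one more cited result.

\begin{thm}[\cite{Zha12}]\label{thm:PZ}
If the partial quotients of $\theta$ satisfy $\log a_n=O(\sqrt n)$, as they do for almost every $\theta$, then every polynomial Siegel disk with rotation number $\theta$ is a Jordan domain.
\end{thm}

Since $\HH$ is contractible, Proposition \ref{prop:attr} identifies $\bigsqcup_j\mathcal A_j$ with $\HH\times\mathbf T$. Here $\mathbf T$ consists of $N$ tori for each pattern, each covering $\T^{d-2}$ with degree $M-1$. Let $e:\HH\times\mathbf T\to X$ be the projection to $X$. It is bounded, and holomorphic in $\tau$.

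\begin{proof}[Proof of Parts \textup{(b)} and \textup{(c)} of the Main Theorem]
We show that $e$ extends continuously to $(\HH\cup(\R\setminus\Q))\times\mathbf T$, and that $e(\theta,\cdot)$ is a bijection onto $\cZ_\theta$ preserving patterns and angles. Both parts follow.

\textbf{Step 1: almost every boundary value.} Fix $\mathbf t\in\mathbf T$ with pattern $j$ and angle $t$, and put $w_i=e^{2\pi it_i}$. The maps $h_l$ attached to $e(\tau,\mathbf t)$ are bounded and holomorphic in $(\tau,w)$. So for almost every $\theta$ the parameter and the $h_l$ have vertical limits $x^*$ and $h_l^*$, with $h_l^*$ nonconstant. By Theorem \ref{thm:PZ} we may assume that the Siegel disks are Jordan domains, so that $h_l^*$ extends continuously to $\overline\D$.

The function $\tau\mapsto h_{j(i)}(sw_i)$ is the Poisson integral of $h^*_{j(i)}(sw_i)$. Let $s\to1$. By dominated convergence, $c_i(x^*)=h^*_{j(i)}(w_i)$ for almost every $\theta$. Thus $x^*\in\Gamma_\theta\subset\cZ_\theta$. Its pattern is $j$ and its angle is $t$, because the conjugacy of a Jordan boundary to the rotation is unique up to a constant.

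\textbf{Step 2: continuity.} Let $\theta$ be any irrational number. Let $E$ be the set of points of $\cZ_\theta$ with pattern $j$ and angle $t$. It is finite by Proposition \ref{prop:rigid}. By Step 1 and Proposition \ref{prop:cont}, if $\mathbf t'$ is near $\mathbf t$, then almost all boundary values of $e(\cdot,\mathbf t')$ near $\theta$ are close to $E$.

By the Poisson formula, every polynomial function vanishing on $E$ tends to $0$ along $e(\tau,\mathbf t')$ as $(\tau,\mathbf t')\to(\theta,\mathbf t)$. So the cluster set of $e$ at $(\theta,\mathbf t)$ lies in $E$. It is connected, so it is a single point. This gives the continuous extension.

\textbf{Step 3: injectivity.} Suppose that $e(\theta,\mathbf t)=e(\theta,\mathbf t')$. Then $\mathbf t$ and $\mathbf t'$ have the same pattern and angle. By \eqref{eq:rel} and Proposition \ref{prop:rigid}, $e(\theta',\mathbf t)=e(\theta',\mathbf t')$ for all irrational $\theta'$ near $\theta$. So the two bounded holomorphic maps agree on $\HH$, and $\mathbf t=\mathbf t'$.

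\textbf{Step 4: surjectivity.} Put $\mathcal L=e(\theta,\mathbf T)$. Group the critical points of a parameter in $\cZ_\theta$ into classes, two points being in the same class if one is an iterate of the other. Suppose that $\cZ_\theta\ne\mathcal L$, and choose $x\in\cZ_\theta\setminus\mathcal L$ with the fewest classes.

Let $Y\subset\cZ_\theta$ be the closed set where all relations $f^a(c_i)=c_k$ of $x$ hold. Points of $Y$ near $x$ have no further relation. By \eqref{eq:rel}, on these points each $t_i$ either is constant or omits a dense set. By Proposition \ref{prop:rigid}, $Y$ is therefore totally disconnected near $x$. So $x$ has a neighbourhood $U\Subset X$ with
\[
\partial U\cap Y=\emptyset,\qquad\overline U\cap\mathcal L=\emptyset.
\]
By Step 2, no point of $\widehat\Gamma_\tau$ lies over $\overline U$ when $\tau\in\HH$ is near $\theta$.

Take an approximation $x_n\to x$ and put $\rho_n=r(x_n)$. Choose $w_{i,n}\in\D$ so that $h_{j(i)}(w_{i,n})\to c_i$ along $(x_n,\rho_n)$. We make this choice for the earliest point of each class, and set $w_{k,n}=e^{2\pi ia\theta_n/p}w_{i,n}$ whenever $f^a(c_i)=c_k$. With $W_{c_i}$ as in Proposition \ref{prop:bounds}(b), centered at $z_{j(i)}$, put
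\[
\Phi_n=-\sum_i\re\frac1{W_{c_i}\bigl(h_{j(i)}(w_{i,n})\bigr)}.
\]
On $S_{\theta_n}$ each summand is positive and comparable to $1/\re W_{c_i}$. So along a sequence of points of $S_{\theta_n}$ over $\overline U$, we have $\Phi_n\to0$ if and only if $h_{j(i)}(w_{i,n})-c_i\to0$ for every $i$. In particular $\Phi_n(x_n,\rho_n)\to0$.

Fix a large $n$, and let $\tau=\theta_n+iy$ with $y\downarrow0$. The part of $S_\tau$ over $\overline U$ accumulates only on $S_{\theta_n}$ and on $\{\rho=0\}$, where $W_{c_i}=C$. So for small $y$ the same formula defines a bounded pluriharmonic function $\Phi_n$ near that part. Also $(x_n,\rho_n)$ is a limit of points of $S_\tau$. Indeed, the multipliers $e^{2\pi i\tau}$ satisfy a uniform Diophantine condition, so the KAM proof of Siegel's theorem \cite[Section II.6]{CG93} applies in the linearizing coordinate of $x_n$.

Apply Lemma \ref{lem:max}(i) and let $y\to0$. We find $(x_n',\rho_n')$ with $x_n'\in\partial U$ and
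\[
\Phi_n(x'_n,\rho'_n)\ge\Phi_n(x_n,\rho_n).
\]
For large $n$ we have $\rho_n'\ne0$, because $\Phi_n=-(d-1)/C$ at $\rho=0$. So $(x_n',\rho_n')\in S_{\theta_n}$, and $h_{j(i)}(w_{i,n})-c_i\to0$ along this sequence. A subsequence of $(x_n')$ is therefore a complete approximation of a point of $\partial U$. By the choice of the $w_{i,n}$, that point lies in $Y$. This contradicts $\partial U\cap Y=\emptyset$.
\end{proof}

\subsection{The Jordan curves and arcs in the cubic case}

\begin{proof}[Proof of Corollary \ref{cor:cubic}]
The space of conjugacy classes of pairs $(f,z_0)$ is the quotient of $X$ by a group of order four. This group is generated by the exchange of $c_1$ and $c_2$ and by conjugation with $z\mapsto-z$. The second generator has no fixed point when $p\ge2$. The group permutes the circles of $\cZ_\theta$ as it permutes their centers.

The $p(p-1)N$ centers with $j(1)\ne j(2)$ have trivial stabilizers. They give $p(p-1)N/4$ Jordan curves. The stabilizer of each of the $pN$ other centers is generated by the exchange. This involution covers $t\mapsto-t$, so it reverses the orientation of the circle, and the quotient is an arc. These centers give $pN/2$ arcs.

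Let $p=2$, and take $j(1)=0$ and $j(2)=1$. Going once around the curve gives $n_2=\pm3$, so $a_0=\mp1$ by \eqref{eq:wind}. Hence $B_0'(0)$ winds once around $0$. The same is true of $\alpha=f'(z_0)$, because their ratio extends continuously and without zeros to the contractible set $\mathcal H$. So the curve separates $0$ from $\infty$.

The curve and the two arcs stay disjoint in $\C^*$ as $\tau$ moves vertically upward from $\theta$. When $\im\tau$ is large they are close to their centers. Since $f'(z_0)f'(z_1)=\lambda$, we then have $|\alpha|\asymp|\lambda|$ on the arc with $j\equiv0$ and $|\alpha|\asymp1$ on the arc with $j\equiv1$, while $|\lambda|\ll|\alpha|\ll1$ on the curve. This locates the two arcs.
\end{proof}

\end{document}
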